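\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcounter{Mr}
\newtheorem{Result}[Mr]{\textbf{Main Result}}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\SING}{\mathrm{Sing}\,(u_c)}
\newcommand{\CRIT}{\mathrm{Crit}\,(v_c)}

\title[Singular characteristics on the torus]{A short proof of the asymptotic behavior of singular characteristics on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 49L25, 37J51}
\keywords{Hamilton-Jacobi equation, weak KAM theory, generalized characteristic, propagation of singularities, Aubry set.}

\begin{document}

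\begin{abstract}
Cannarsa, Chen and Cheng described the limit sets of generalized characteristics for mechanical Hamiltonians on the torus and related them to the Aubry set. We give a short, self-contained proof of their three main results. The central step, the persistence of singularities, comes from one comparison of actions and requires neither regularization nor second derivatives of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Weak KAM theory associates two rather different sets with a solution of the stationary Hamilton-Jacobi equation: the Aubry set, on which the solution is differentiable, and the singular set, on which it is not. Cannarsa, Chen and Cheng \cite{CCC} linked the two through the long-time behavior of generalized characteristics. The purpose of this paper is to prove their results by elementary means.

Let $\T^n=\R^n/\Z^n$ and consider
\begin{equation*}
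H(x,p)=\frac12\langle A(x)p,p\rangle+V(x),\qquad (x,p)\in\T^n\times\R^n,
\end{equation*}
where $A$ and $V$ are of class $C^2$ and each matrix $A(x)$ is symmetric and positive definite. Fix $c\in\R^n$, let $\alpha=\alpha_H(c)$ be the value of Mather's $\alpha$-function, and put $H^c(x,p)=H(x,c+p)-\alpha$. Let $u_c$ be a weak KAM solution, that is, a viscosity solution, of
\begin{equation}\label{eq:HJ}
H^c(x,Du_c(x))=0,\qquad x\in\T^n.
\end{equation}
We write $\SING$ for the set of points where $u_c$ is not differentiable. Functions on $\T^n$ are identified with periodic functions on $\R^n$, and we set
\[
v_c(x)=\langle c,x\rangle+u_c(x),\qquad \CRIT=\{x\in\R^n:0\in D^+v_c(x)\},
\]
where $D^+$ is the superdifferential. The projection of $\CRIT$ to $\T^n$ is denoted by $\mathrm{Crit}_{H^c}(u_c)$. A real number is a \emph{regular value} of $v_c$ if it is not in $v_c(\CRIT)$.

A \emph{generalized characteristic} \cite{AC} is a Lipschitz curve, in $\R^n$ or in $\T^n$, such that
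\begin{equation}\label{eq:GC}
\dot\bx(t)\in A(\bx(t))\big(c+D^+u_c(\bx(t))\big)\qquad\text{for a.e. }t.
\end{equation}
These curves define a semiflow $\Phi_t$ on $\R^n$ and a semiflow $\phi_t$ on $\T^n$. The first result concerns the closure $\mathcal L(\Phi_t)$ of the union of all $\omega$-limit sets, the nonwandering set $\Omega(\Phi_t)$, and the chain recurrent set $\mathcal R(\Phi_t)$.

\begin{Result}\label{R1}
We have $\mathcal L(\Phi_t)=\Omega(\Phi_t)=\CRIT$. If the regular values of $v_c$ are dense in $\R$, then also $\mathcal R(\Phi_t)=\CRIT$.
\end{Result}

The other two results concern the torus. They involve Fathi's set $\mathcal I_{u_c}$ and the projected Aubry set $\mathcal A(H^c)\subset\mathcal I_{u_c}$, whose definitions are recalled in Section~\ref{se:Aubry}. For $x\in\T^n$ we write $\bx(t)=\phi_t(x)$, and $\omega(\bx)$ is the $\omega$-limit set of this curve.

\begin{Result}\label{R2}
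Let $x\in\SING$ and let $C(x)$ be its connected component in $\SING$. There is a generalized characteristic $\by:\R\to\T^n$ with
\[
\by(\R)\subset\overline{\{\bx(t):t>0\}}\subset\overline{C(x)},
\]
and at least one of the following holds:
\begin{enumerate}
\item $\by(t)\in\SING$ for every $t\in\R$;
\item $\overline{C(x)}$ meets $\mathcal A(H^c)$, and therefore meets $\mathcal I_{u_c}$.
\end{enumerate}
If $\mathrm{Crit}_{H^c}(u_c)\cap\overline{C(x)}=\varnothing$, then $\by$ is not constant.
\end{Result}

\begin{Result}\label{R3}
Let $x\in\T^n$. If $u_c$ is differentiable at some point of $\omega(\bx)$, then $\omega(\bx)$ meets $\mathcal A(H^c)$.
\end{Result}

These are the three main results of \cite{CCC}, with some hypotheses omitted where they are not needed. The difficulty in the last two is to show that a generalized characteristic which starts in $\SING$ never leaves it. In \cite{CCC} this is taken from \cite{CC}, by identifying the semiflow with curves of maximizers for the Lax-Oleinik operator. Later work distinguishes the two kinds of curves (see the introduction of \cite{CCHWei}), and we make no use of this identification.

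Persistence of singularities along \eqref{eq:GC} was proved for distance functions in \cite{ACNS} and for a class of evolutionary equations in \cite{CMS}. Albano \cite{Albano} stated it for quadratic Hamiltonians with variable coefficients. His argument was completed, for $A=I$ and $c=0$, by Albano, Cannarsa, Cheng and Mendico \cite{ACCM}. Cannarsa, Cheng, Hong and Wei \cite{CCHWei} treated magnetic systems, which include ours, by reduction to an eikonal equation for an auxiliary metric. The proofs in \cite{ACCM,CCHWei} are the closest to the present work. Both use Alexandrov's theorem on second derivatives, derive a differential inequality for the energy along approximate flows, and pass to the limit.

We also estimate the energy, but we work on the characteristic itself. Let $\delta(x)=-\min_{p\in D^+u_c(x)}H^c(x,p)$, which is positive exactly on $\SING$. Let $E$ be the amount by which the action of a curve exceeds the increment of $u_c$. For $0<\tau\leqslant1$ we show that
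\[
E(\bx|_{[0,\tau]})\leqslant\int_0^\tau\delta(\bx(s))\,ds,\qquad
\delta(\bx(0))\leqslant\Big(\frac1\tau+\lambda\Big)E(\bx|_{[0,\tau]}),
\]
with $\lambda$ a constant. The first inequality is immediate, and the second is obtained by adding an affine function of time to the curve. The coefficient of $1/\tau$ is exactly $1$, so the integrating factor of Nagumo's uniqueness criterion applies and shows that $\delta$ decays at most exponentially. What remains is compactness. Main Result~\ref{R1} is proved directly from the definition of a chain, without the Conley-Hurley theorem used in \cite{CCC}. We quote only textbook facts, stated as (F1)--(F5) below.

Section~\ref{se:flow} constructs the semiflow and proves Main Result~\ref{R1}. Section~\ref{se:Aubry} proves the persistence of singularities and deduces Main Results~\ref{R2} and~\ref{R3}.

\section{The semiflow of generalized characteristics}\label{se:flow}

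\subsection{Basic properties}

From now on $v=v_c$ and $G=A^{-1}$. Note that $D^+v=c+D^+u_c$. The first two facts below can be found in \cite[Chapters 3 and 5]{CS}, and the third in \cite[Chapter 2]{AuC}.

\begin{itemize}
\item[(F1)] The function $v$ is Lipschitz and semiconcave. The sets $D^+v(x)$ are nonempty, convex and uniformly bounded, the graph of $D^+v$ is closed, and there is $\kappa>0$ such that
\[
v(x+h)\leqslant v(x)+\langle p,h\rangle+\kappa|h|^2\qquad\text{for all }x,h\in\R^n,\ p\in D^+v(x).
\]
Moreover, $v$ is differentiable at $x$ if and only if $D^+v(x)$ is a singleton.
\item[(F2)] The set $D^+v(x)$ is the convex hull of the set $D^*v(x)$ of limits of gradients $Dv(x_k)$ with $x_k\to x$, and $H(x,q)=\alpha$ for all $q\in D^*v(x)$.
\item[(F3)] If a set-valued map $X:\R^n\rightrightarrows\R^n$ is bounded, has closed graph and has nonempty convex values, then $\dot\bx\in X(\bx)$ has a Lipschitz solution on $[0,+\infty)$ from every initial point.
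\end{itemize}

Put $M=\sup\{|A(x)p|:x\in\R^n,\ p\in D^+v(x)\}$, so that every generalized characteristic is $M$-Lipschitz. The next proposition is well known (see \cite{AC,CY,ACNS}). We include the proof for completeness.

\begin{Pro}\label{pro:flow}
For each $x\in\R^n$ there is a unique generalized characteristic $t\mapsto\Phi_t(x)$, $t\geqslant0$, starting from $x$, and $\Phi_t$ is a continuous semiflow. Along any generalized characteristic $\bx$ in $\R^n$, the vector $p=G(\bx)\dot\bx\in D^+v(\bx)$ satisfies
\begin{equation}\label{eq:chain}
\frac{d}{dt}v(\bx)=\langle A(\bx)p,p\rangle\qquad\text{a.e.}
\end{equation}
Points of $\CRIT$ are fixed, and $v(\Phi_t(x))>v(x)$ for all $x\notin\CRIT$ and $t>0$.
\end{Pro}

\begin{proof}
Existence follows from (F1) and (F3). Given two solutions $\bx,\by$, set $z=\bx-\by$, $p=G(\bx)\dot\bx$ and $q=G(\by)\dot\by$. By (F1), $\langle p-q,z\rangle\leqslant2\kappa|z|^2$. Hence $\rho=\langle G(\bx)z,z\rangle$, which is comparable to $|z|^2$, satisfies
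\[
\dot\rho=2\langle p-q,z\rangle+2\big\langle(G(\by)-G(\bx))\dot\by,z\big\rangle+\big\langle(DG(\bx)\dot\bx)z,z\big\rangle\leqslant C_0\rho\qquad\text{a.e.}
\]
for a constant $C_0$. Gronwall's lemma gives uniqueness and continuous dependence.

At a time $t$ where $\bx$ and $v\circ\bx$ are differentiable and \eqref{eq:GC} holds, (F1) gives
\[
v(\bx(t+s))-v(\bx(t))\leqslant s\langle p,\dot\bx(t)\rangle+o(s)
\]
for $s$ of either sign. This proves \eqref{eq:chain}. If $x\in\CRIT$, the constant curve $x$ solves \eqref{eq:GC}. Conversely, if $v(\Phi_t(x))\leqslant v(x)$ for some $t>0$, then $p=0$ a.e.\ on $[0,t]$ by \eqref{eq:chain}. The curve is then constant on $[0,t]$, and $0\in D^+v(x)$.
\end{proof}

Since \eqref{eq:GC} is invariant under integer translations, $\Phi_t$ projects to a continuous semiflow $\phi_t$ on $\T^n$, whose orbits are the generalized characteristics on the torus.

\subsection{Limit sets and chain recurrence}

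A point $x$ belongs to $\Omega(\Phi_t)$ if every neighborhood $U$ of $x$ meets $\Phi_t(U)$ for arbitrarily large $t$.\footnote{In \cite{CCC}, $\Omega(\Phi_t)$ is called the $\omega$-limit set of the semiflow, and the only property used is $\mathcal L\subset\Omega\subset\mathcal R$. Main Result~\ref{R1} covers any set with this property.} Following Hurley \cite{Hurley}, for a continuous function $\varepsilon:\R^n\to(0,+\infty)$ and $T>0$, an \emph{$(\varepsilon,T)$-chain} is a sequence $x_0,\dots,x_k$ with $k\geqslant1$, together with times $t_j\geqslant T$, such that
\[
|x_{j+1}-\Phi_{t_j}(x_j)|<\varepsilon(\Phi_{t_j}(x_j)),\qquad 0\leqslant j<k.
\]
A point $x$ belongs to $\mathcal R(\Phi_t)$ if for all $\varepsilon$ and $T$ there is such a chain with $x_0=x_k=x$. As in \cite{CCC}, we use a superlevel set of $v$ as a trap.

\begin{proof}[Proof of Main Result~\ref{R1}]
Fixed points lie in all three sets, and $\mathcal L(\Phi_t)\subset\Omega(\Phi_t)$ for any semiflow. So let $x\notin\CRIT$ and choose $r$ with $v(x)<r<v(\Phi_1(x))$. The open set $U=\{v<r<v\circ\Phi_1\}$ contains $x$ and is disjoint from $\Phi_t(U)$ for $t\geqslant1$. Thus $x\notin\Omega(\Phi_t)$.

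If the regular values are dense, take $r$ to be one of them and put
\[
K=\{x\}\cup\{v\geqslant r\},\qquad S=\Phi_1(K),\qquad Z=\{v\leqslant r\}.
\]
The set $S$ is closed, because $K$ is closed and the continuous map $\Phi_1$ moves points by at most $M$. There is no critical point on $\{v=r\}$, so $S\cap Z=\varnothing$ by Proposition~\ref{pro:flow}. Hence $\varepsilon=\mathrm{dist}(\cdot,S)+\mathrm{dist}(\cdot,Z)$ is continuous and positive. Also $\Phi_{t-1}(K)\subset\{v>r\}\subset K$ for $t\geqslant2$, so $\Phi_t(K)\subset S$ for such $t$.

Consider an $(\varepsilon,2)$-chain with $x_0=x$. If $x_j\in K$, then $z=\Phi_{t_j}(x_j)\in S$ and $|x_{j+1}-z|<\varepsilon(z)=\mathrm{dist}(z,Z)$. Therefore $v(x_{j+1})>r$, and in particular $x_{j+1}\in K$. By induction $v(x_j)>r>v(x)$ for all $j\geqslant1$, so $x\notin\mathcal R(\Phi_t)$.
\end{proof}

\section{Singular characteristics and the Aubry set}\label{se:Aubry}

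The Lagrangian of $H^c$ is $L^c(x,w)=L(x,w)-\langle c,w\rangle$, where
\[
L(x,w)=\frac12\langle G(x)w,w\rangle-V(x)+\alpha.
\]
For a weak KAM solution $u$ of \eqref{eq:HJ} and a Lipschitz curve $\xi:[a,b]\to\T^n$, define the \emph{excess}
\[
E_u(\xi)=\int_a^bL^c(\xi,\dot\xi)\,ds-u(\xi(b))+u(\xi(a)).
\]
It is additive under concatenation. We need two more standard facts \cite{Fathi}.
\begin{itemize}
\item[(F4)] (Domination.) $E_u(\xi)\geqslant0$ for every $\xi$.
\item[(F5)] (Lower semicontinuity.) If equi-Lipschitz curves $\xi_k$ converge uniformly to $\xi$ on $[a,b]$, then $E_u(\xi)\leqslant\liminf_kE_u(\xi_k)$.
\end{itemize}
A curve is \emph{$u$-calibrated} if $E_u$ vanishes on each of its compact pieces. The set $\mathcal I_u$ is the union of the images of all $u$-calibrated curves $\R\to\T^n$, and $\mathcal A(H^c)=\bigcap_u\mathcal I_u$, where $u$ ranges over all weak KAM solutions of \eqref{eq:HJ}.

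We abbreviate $E=E_{u_c}$. In terms of a lift of $\xi$ to $\R^n$,
\[
E(\xi)=\int_a^bL(\xi,\dot\xi)\,ds-v(\xi(b))+v(\xi(a)).
\]

\subsection{Persistence of singularities}

Consider the periodic function
\[
\delta(x)=\max_{p\in D^+v(x)}\big(\alpha-H(x,p)\big).
\]
By (F1) it is upper semicontinuous. By (F2) and the strict convexity of $H(x,\cdot)$, it is nonnegative and vanishes exactly where $D^+v(x)$ is a singleton. Thus $\SING=\{\delta>0\}$.

Along a generalized characteristic, \eqref{eq:chain} gives
\begin{equation}\label{eq:upper}
L(\bx,\dot\bx)-\frac d{dt}v(\bx)=\alpha-H(\bx,p)\leqslant\delta(\bx)\qquad\text{a.e.}
\end{equation}
This is a form of the energy dissipation identity of \cite{CCHWang}. Our main lemma is a bound in the opposite direction: a curve issuing from a singular point must have a definite excess.

\begin{Lem}\label{lem:key}
There is $\lambda>0$ such that, for every $\tau\in(0,1]$ and every $M$-Lipschitz curve $\xi:[0,\tau]\to\R^n$,
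\[
\delta(\xi(0))\leqslant\Big(\frac1\tau+\lambda\Big)E(\xi).
\]
\end{Lem}

\begin{proof}
All constants below are independent of $\xi$ and $\tau$. Set $x=\xi(0)$ and
\[
m=\frac1\tau\int_0^\tau\big(L_w(\xi,\dot\xi)-(\tau-s)L_x(\xi,\dot\xi)\big)\,ds.
\]
Since $|\dot\xi|\leqslant M$, there is a constant $R$ such that $|A(x)(m-q)|\leqslant R$ for all $q\in D^+v(x)$.

For $|h|\leqslant R$, the curve $\xi_h(s)=\xi(s)+(\tau-s)h$ joins $x+\tau h$ to $\xi(\tau)$. For velocities of norm at most $M+R$, the derivatives $L_{xx}$ and $L_{xw}$ are bounded. Moreover, $L_{ww}=G$ differs from $G(x)$ by $O(\tau)$ within distance $(M+R)\tau$ of $x$. Taylor's formula therefore gives, for a.e.\ $s$,
\[
L(\xi_h,\dot\xi_h)\leqslant L(\xi,\dot\xi)+\big\langle(\tau-s)L_x(\xi,\dot\xi)-L_w(\xi,\dot\xi),h\big\rangle+\frac12\langle G(x)h,h\rangle+C_1\tau|h|^2
\]
with a constant $C_1$. Integrate this inequality and add to it
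\[
v(x+\tau h)\leqslant v(x)+\tau\langle q,h\rangle+\kappa\tau^2|h|^2,\qquad q\in D^+v(x).
\]
Choosing $\lambda$ so that $\lambda G\geqslant2(C_1+\kappa)I$ everywhere, and using (F4), we obtain
\[
0\leqslant E(\xi_h)\leqslant E(\xi)+\tau\langle q-m,h\rangle+\frac\tau2(1+\lambda\tau)\langle G(x)h,h\rangle.
\]
The vector $h=A(x)(m-q)/(1+\lambda\tau)$ has norm at most $R$, and this choice yields
\begin{equation}\label{eq:ball}
\frac12\langle A(x)(q-m),q-m\rangle\leqslant\Big(\frac1\tau+\lambda\Big)E(\xi)\qquad\text{for all }q\in D^+v(x).
\end{equation}

Finally, the function
\[
\ell(q)=\frac12\langle A(x)(q-m),q-m\rangle+\alpha-H(x,q)
\]
is affine, as the quadratic terms cancel. By \eqref{eq:ball} and (F2), $\ell\leqslant(1/\tau+\lambda)E(\xi)$ on $D^*v(x)$, and hence on its convex hull $D^+v(x)$. Since $\alpha-H(x,\cdot)\leqslant\ell$, the lemma follows.
\end{proof}

\begin{Rem}
Inequality \eqref{eq:ball} encloses $D^+v(x)$ in a ball for the norm given by $A(x)$. The last step says that any such ball has radius at least $\sqrt{2\delta(x)}$. The smallest ball containing the limiting momenta is familiar from the description of motion along shocks in \cite{Bogaevsky,KS}.
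\end{Rem}

\begin{The}\label{th:persist}
Every generalized characteristic $\bx$ satisfies
\begin{equation}\label{eq:decay}
\delta(\bx(t))\leqslant e^{2\lambda(T-t)}\,\delta(\bx(T))\qquad\text{whenever }t\leqslant T.
\end{equation}
In particular, $\phi_t(\SING)\subset\SING$ for all $t\geqslant0$.
\end{The}

\begin{proof}
We work in $\R^n$. By iteration it suffices to treat $0<T-t\leqslant1$. For $0<\tau\leqslant T-t$, put $F(\tau)=E(\bx|_{[T-\tau,T]})$. This function is Lipschitz, and by \eqref{eq:upper} and Lemma~\ref{lem:key},
\[
F'(\tau)\leqslant\delta(\bx(T-\tau))\leqslant\Big(\frac1\tau+\lambda\Big)F(\tau).
\]
The first inequality holds for a.e.\ $\tau$ and the second for every $\tau$. Hence $e^{-\lambda\tau}F(\tau)/\tau$ is nonincreasing. Its limit as $\tau\to0^+$ is at most $\delta(\bx(T))$, by the first inequality and the upper semicontinuity of $\delta$. Thus $F(\tau)\leqslant\tau e^{\lambda\tau}\delta(\bx(T))$, and the second inequality gives
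\[
\delta(\bx(T-\tau))\leqslant(1+\lambda\tau)e^{\lambda\tau}\delta(\bx(T))\leqslant e^{2\lambda\tau}\delta(\bx(T)).\qedhere
\]
\end{proof}

\subsection{Limit sets on the torus}

The following lemma is classical \cite{Fathi}. We recall its proof.

\begin{Lem}\label{lem:Aubry}
If $\by:(-\infty,s_0]\to\T^n$ is Lipschitz and $u_c$-calibrated, then the closure of its image meets $\mathcal A(H^c)$.
\end{Lem}

\begin{proof}
By the Arzel\`a-Ascoli theorem there are $s_k\to-\infty$ such that $\by(s_k+\cdot)$ converges locally uniformly to a curve $\gamma:\R\to\T^n$. Let $u$ be any weak KAM solution of \eqref{eq:HJ}. Since $\by$ is $u_c$-calibrated,
\[
E_u(\by|_{[s,s_0]})=(u_c-u)(\by(s_0))-(u_c-u)(\by(s)).
\]
This quantity is bounded, and it is monotone in $s$ by (F4), so it converges as $s\to-\infty$. Hence $E_u(\by|_{[s_k+a,s_k+b]})\to0$ for all $a<b$. By (F4) and (F5), $\gamma$ is $u$-calibrated. As $u$ is arbitrary, $\gamma(0)\in\mathcal A(H^c)$.
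\end{proof}

\begin{The}\label{th:omega}
Let $x\in\T^n$ and $z\in\omega(\bx)$. There is a generalized characteristic $\by:\R\to\omega(\bx)$ with $\by(0)=z$. If $\by(\R)\not\subset\SING$, then $\omega(\bx)$ meets $\mathcal A(H^c)$.
\end{The}

\begin{proof}
Choose $t_k\to+\infty$ with $\bx(t_k)\to z$. A subsequence of the $M$-Lipschitz curves $\bx(t_k+\cdot)$ converges locally uniformly to a curve $\by:\R\to\omega(\bx)$ with $\by(0)=z$. By continuity of the semiflow, $\by(s+t)=\phi_t(\by(s))$ for $s\in\R$ and $t\geqslant0$. So $\by$ is a generalized characteristic.

Suppose that $\by(s_0)\notin\SING$. By \eqref{eq:decay}, $\delta(\by(s))=0$ for all $s\leqslant s_0$. By \eqref{eq:upper} and (F4), $\by$ is $u_c$-calibrated on $(-\infty,s_0]$. Since $\omega(\bx)$ is closed, Lemma~\ref{lem:Aubry} concludes the proof.
\end{proof}

\begin{proof}[Proof of Main Results~\ref{R2} and~\ref{R3}]
For Main Result~\ref{R3}, apply Theorem~\ref{th:omega} with $z$ a point of differentiability.

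Now let $x\in\SING$. By Theorem~\ref{th:persist}, $\bx([0,+\infty))$ is a connected subset of $\SING$ containing $x$. Therefore
\[
\varnothing\neq\omega(\bx)\subset\overline{\{\bx(t):t>0\}}\subset\overline{C(x)}.
\]
Theorem~\ref{th:omega}, applied to any $z\in\omega(\bx)$, gives the curve $\by$ and the alternative in Main Result~\ref{R2}. If $\by$ is constant, then $z\in\mathrm{Crit}_{H^c}(u_c)\cap\overline{C(x)}$ by \eqref{eq:GC}.
\end{proof}

\begin{Rem}
The supplementary statements in \cite[Section 3]{CCC} on convergent and closed characteristics follow as well.
\begin{enumerate}
\item If $\bx(t)\to z$, then $z$ is fixed by the semiflow and hence critical.
\item Suppose that $\bx(i_k\tau)\to z$, where $\tau>0$ and $(i_k)$ is an increasing sequence of integers with bounded gaps. Some gap $N$ occurs infinitely often, so $\phi_{N\tau}(z)=z$. By \eqref{eq:decay}, $\delta$ is either positive everywhere or zero everywhere on this closed orbit. In the first case the orbit is singular. In the second it is $u_c$-calibrated by \eqref{eq:upper}, so it is a $C^2$ extremal contained in $\mathcal I_{u_c}$.
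\item If points $z_k$ have periods $T_k\to0$, their orbits have diameter at most $MT_k$. Every accumulation point of $(z_k)$ is then fixed and hence critical.
\end{enumerate}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Albano} P. Albano, \emph{Global propagation of singularities for solutions of Hamilton-Jacobi equations}, J. Math. Anal. Appl. \textbf{444} (2016), 1462--1478.

\bibitem{AC} P. Albano and P. Cannarsa, \emph{Propagation of singularities for solutions of nonlinear first order partial differential equations}, Arch. Ration. Mech. Anal. \textbf{162} (2002), 1--23.

\bibitem{ACCM} P. Albano, P. Cannarsa, W. Cheng and C. Mendico, \emph{Long-time behavior of generalized gradient flows of solutions to Hamilton-Jacobi equations}, arXiv:2410.20943.

\bibitem{ACNS} P. Albano, P. Cannarsa, K. T. Nguyen and C. Sinestrari, \emph{Singular gradient flow of the distance function and homotopy equivalence}, Math. Ann. \textbf{356} (2013), 23--43.

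\bibitem{AuC} J.-P. Aubin and A. Cellina, \emph{Differential inclusions}, Springer, Berlin, 1984.

\bibitem{Bogaevsky} I. A. Bogaevsky, \emph{Matter evolution in Burgulence}, arXiv:math-ph/0407073.

\bibitem{CCC} P. Cannarsa, Q. Chen and W. Cheng, \emph{Dynamic and asymptotic behavior of singularities of certain weak KAM solutions on the torus}, J. Differential Equations \textbf{267} (2019), 2448--2470; arXiv:1805.10637.

\bibitem{CC} P. Cannarsa and W. Cheng, \emph{Generalized characteristics and Lax-Oleinik operators: global theory}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Art. 125.

\bibitem{CCHWang} P. Cannarsa, W. Cheng, J. Hong and K. Wang, \emph{Variational construction of singular characteristics and propagation of singularities}, arXiv:2409.00961.

\bibitem{CCHWei} P. Cannarsa, W. Cheng, J. Hong and W. Wei, \emph{Global propagation of singularities for magnetic mechanical systems}, arXiv:2509.13433.

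\bibitem{CMS} P. Cannarsa, M. Mazzola and C. Sinestrari, \emph{Global propagation of singularities for time dependent Hamilton-Jacobi equations}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 4225--4239.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem{CY} P. Cannarsa and Y. Yu, \emph{Singular dynamics for semiconcave functions}, J. Eur. Math. Soc. \textbf{11} (2009), 999--1024.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, preliminary version 10, 2008.

\bibitem{Hurley} M. Hurley, \emph{Chain recurrence, semiflows, and gradients}, J. Dynam. Differential Equations \textbf{7} (1995), 437--456.

\bibitem{KS} K. Khanin and A. Sobolevski, \emph{On dynamics of Lagrangian trajectories for Hamilton-Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 861--885.

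\end{thebibliography}

\end{document}
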